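\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Fully nonlinear inverse anisotropic curvature flows]{Fully nonlinear inverse anisotropic curvature flows and a characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expansion of a star-shaped admissible hypersurface in $\R^{n+1}$ by the reciprocal of a general concave function of its anisotropic principal curvatures. For every Wulff shape there is a unique global weak solution. It is smooth after a finite time, and its rescaling converges exponentially in $C^\infty$ to a multiple of the Wulff shape. We determine exactly the cones of admissible curvatures for which the solution is always smooth. For the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $1\le l<k\le n-1$, all solutions are smooth if and only if the Wulff shape is an ellipsoid.
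\end{abstract}

\maketitle

\section{Introduction}

Let $\w\subset\R^{n+1}$, $n\ge2$, be a Wulff shape, that is, a smooth closed hypersurface with positive principal curvatures which encloses the origin, and let $F$ be its support function. No symmetry of $\w$ is assumed. We consider closed hypersurfaces $M_t=X(M,t)$ moving by
\begin{equation}\label{flow}
\p_tX=\frac1{f(\kappa^F)}\,\nu_F,
\end{equation}
where $\nu_F$ is the outward anisotropic normal and $\kappa^F$ is the vector of anisotropic principal curvatures. Here $f$ is a \emph{curvature function}. This means that there is an open convex symmetric cone $\Gamma\subset\R^n$, containing the positive cone $\Gamma_n$, such that $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric and
\begin{itemize}
\item[(i)] $f$ is $1$-homogeneous and $f(\one)=1$, where $\one=(1,\dots,1)$;
\item[(ii)] $f_i=\p f/\p\kappa_i>0$ in $\Gamma$;
\item[(iii)] $f$ is concave;
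\item[(iv)] $f>0$ in $\Gamma$ and $f=0$ on $\p\Gamma$.
\end{itemize}
A hypersurface is \emph{admissible} if $\kappa^F\in\Gamma$, \emph{strictly convex} if $\kappa^F\in\Gamma_n$, and \emph{star-shaped} if $\ip X\nu>0$.

When $\w$ is the unit sphere, Gerhardt \cite{Ge} and Urbas \cite{Ur} proved that star-shaped admissible hypersurfaces stay smooth and become round under \eqref{flow}, for every curvature function. For general $\w$, Xia \cite{X1} proved the corresponding theorem for the single function $f=H_F/n$, where $H_F=\sum_i\kappa_i^F$. This is the inverse anisotropic mean curvature flow (IAMCF). His second order estimate rests on the quasilinear form of $H_F$. In \cite[Section 6]{X1} he raised the problem of treating general $f$, and in particular $\sigma_{k+1}/\sigma_k$.

Later work has gone in two directions. For the IAMCF, weak solutions were constructed by Della Pietra--Gavitone--Xia \cite{DGX} and Cabezas-Rivas--Moll--Solera \cite{CMS}, and Gao--Wei--Zhou \cite{GWZ1,GWZ2} recently found their asymptotics and proved that they are eventually smooth. For nonlinear $f$, Xia \cite{X2} treated strictly convex initial hypersurfaces under further conditions on $f$, and Wei--Xiong \cite{WX} treated a locally constrained flow by $\sigma_k^{1/k}$, again for strictly convex data. We know of no earlier convergence theorem for \eqref{flow} with nonlinear $f$, general $\w$ and nonconvex data.

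Our first aim is to extend Xia's theorem to all curvature functions. Weak solutions are understood in the viscosity sense; see Definition \ref{weak}.

\begin{theorem}\label{main}
Let $\w$ be a Wulff shape, $f$ a curvature function, and $M_0$ a smooth closed star-shaped admissible hypersurface.
\begin{itemize}
\item[(a)] The flow \eqref{flow} has a unique weak solution $\{M_t\}_{t\ge0}$ starting from $M_0$. It consists of Lipschitz radial graphs and agrees with the smooth solution as long as the latter exists.
\item[(b)] There are $T_*<\infty$ and $\alpha>0$ such that $M_t$ is a smooth strictly convex solution for $t\ge T_*$, and $e^{-t}M_t\to\alpha\w$ exponentially in $C^\infty$.
\item[(c)] If $(1,0,\dots,0)\in\Gamma$, or if $\w$ is an ellipsoid (with any center), then the solution is smooth and admissible for all $t\ge0$.
\end{itemize}
\end{theorem}

The cone condition in (c) holds for $H_F$. Up to normalization, it also holds for $H_F-a|\kappa^F|$ with $0<a<1$, and for $\sigma_k^{1/k}(H_F-\kappa_1^F,\dots,H_F-\kappa_n^F)$ with $k\le n-1$. When $n=2$ it holds for every cone except the positive quadrant.

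There are two difficulties. The first is that anisotropy produces terms of critical order in the evolution of the curvature. We handle them by a blow-up argument: a Liouville property makes the gradient almost constant at the scale of the largest curvature, and then these terms can be absorbed. The second is that our gradient bound is not uniform in time. We therefore prove uniform convergence without it. A comparison with the IAMCF, for which we use Xia's theorem, gives convergence in measure, and a contact set estimate excludes thin spikes. Smoothness then follows from Y.~Wang's parabolic version \cite{Wa} of Savin's small perturbation theorem \cite{Sa}.

Our second aim is to show that weak solutions are unavoidable, and that both conditions in (c) are sharp. As usual, $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{theorem}\label{sharp}\
\begin{itemize}
\item[(a)] Let $\Gamma$ be the cone of a curvature function, with $(1,0,\dots,0)\notin\Gamma$. Then there are a curvature function with the same cone, a Wulff shape, and a smooth strictly convex $M_0$ enclosing the origin, for which the curvature blows up in finite time under \eqref{flow}.
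\item[(b)] Let $1\le l<k\le n-1$, and let $f$ be the normalized quotient $c(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k$. If $\w$ is any Wulff shape other than an ellipsoid, then there is a smooth strictly convex $M_0$ enclosing the origin for which the curvature blows up in finite time.
\end{itemize}
\end{theorem}

Thus, for these quotients, the theorem of Gerhardt and Urbas holds in its classical form precisely when $\w$ is an ellipsoid.

Section \ref{sec2} sets up the equations. In Section \ref{sec3} we prove the a priori estimates. In Section \ref{sec4} we construct the weak solution and prove Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{sec5}, and Section \ref{sec6} records what remains open.

\section{Anisotropic curvatures and radial graphs}\label{sec2}

Extend $F$ to $\R^{n+1}$ by $1$-homogeneity. For a hypersurface with outward unit normal $\nu$, the anisotropic normal $\nu_F=DF(\nu)$ is the point of $\w$ with the same oriented tangent plane. The $\kappa_i^F$ are the eigenvalues of $d\nu_F=D^2F(\nu)\circ d\nu$. Hence \eqref{flow} is preserved when one invertible linear map is applied to both $M_t$ and $\w$. Up to reparametrization, \eqref{flow} is the motion with normal speed $F(\nu)/f$. We write $|M|_F=\int_MF(\nu)\,d\mu$.

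For a symmetric matrix $S$, let $f(S)$ be the value of $f$ at its eigenvalues. This function is smooth and concave on the matrices with eigenvalues in $\Gamma$ \cite{CNS}. We extend $f$ by zero outside $\Gamma$; the extension is continuous and nondecreasing. Concavity and homogeneity give
\begin{equation}\label{conc}
\sum_if_i(\kappa)\mu_i\ge f(\mu)\qquad\text{for }\kappa,\mu\in\Gamma .
\end{equation}
In particular $\sum_if_i\ge1$ and $f(\kappa)\le\bar\kappa:=\frac1n\sum_i\kappa_i$ on $\Gamma$.

We write a star-shaped hypersurface as $X=e^{\gamma(z)}z$ with $z\in\w$. In a chart $z=z(x)$, the normal $\nu$ depends only on $(x,D\gamma)$. The second fundamental form is $e^\gamma\ip z\nu\,(E(x,D\gamma)-D^2\gamma)$, for a smooth symmetric matrix function $E$. The tensor $D^2F(\nu)$ on the tangent space, with both indices raised, is $e^{-2\gamma}$ times a positive definite function of $(x,D\gamma)$. Therefore the numbers $\ip X\nu\,\kappa_i^F/F(\nu)$ are the eigenvalues of
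\[
S[\gamma]=P(x,D\gamma)\big(E(x,D\gamma)-D^2\gamma\big)P(x,D\gamma),
\]
where $P$ is smooth, symmetric and positive definite. For constant $\gamma$ we have $S[\gamma]=I$. The normal speed of a radial graph is $\gamma_t\ip X\nu$, so \eqref{flow} becomes
\begin{equation}\label{gam}
\gamma_t=\frac1{f(S[\gamma])}\qquad\text{on }\w.
\end{equation}
This equation is strictly parabolic at admissible functions, so it has a unique smooth solution for a short time.

\begin{lemma}\label{comp}
Let $\gamma^1,\gamma^2$ be smooth and admissible, with $\gamma^1_t\le1/f(S[\gamma^1])$ and $\gamma^2_t\ge1/f(S[\gamma^2])$. Then $\max_\w(\gamma^1-\gamma^2)$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
At a spatial maximum, $D\gamma^1=D\gamma^2$ and $D^2\gamma^1\le D^2\gamma^2$. Hence $S[\gamma^1]\ge S[\gamma^2]$ and $\gamma^1_t\le\gamma^2_t$ there.
\end{proof}

Weak solutions are defined through the arrival time, in the spirit of the level set method \cite{CGG}. For $p\in\R^{n+1}\setminus\{0\}$ and a symmetric matrix $Y$, let $\kappa(p,Y)$ be the eigenvalues of $D^2F(p)Y$ acting on $p^\perp$. Then $\kappa(D\phi,D^2\phi)$ is the vector of anisotropic curvatures of the level set of $\phi$. The function $f(\kappa(p,Y))$ is continuous, and it is nondecreasing in $Y$.

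\begin{defn}\label{weak}
Let $\Omega$ be the exterior of $M_0$. A \emph{weak solution} of \eqref{flow} is the family of level sets $M_t=\{U=t\}$ of a continuous function $U:\overline\Omega\to[0,\infty)$ such that $U=0$ on $M_0$, $U\to\infty$ at infinity, and
\begin{equation}\label{level}
f(\kappa(DU,D^2U))=F(DU)
\end{equation}
in the following sense. If $\phi\in C^2$ and $U-\phi$ has a local maximum (resp.\ minimum) at a point of $\Omega$ where $D\phi\ne0$, then $f(\kappa(D\phi,D^2\phi))\ge F(D\phi)$ (resp.\ $\le$) at that point.
\end{defn}

\section{A priori estimates}\label{sec3}

In this section $\gamma$ is the smooth admissible solution of \eqref{gam} on its maximal interval $[0,T)$. The lower order estimates come from the symmetries of the flow.

\begin{prop}\label{C1}
The function $\max_\w(\gamma-t)$ is nonincreasing and $\min_\w(\gamma-t)$ is nondecreasing. Moreover,
\[
\min_\w\gamma_t(\cdot,0)\le\gamma_t\le\max_\w\gamma_t(\cdot,0),\qquad|\nabla\gamma|\le Ce^t,
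\]
where $C$ depends only on $\w$ and $M_0$.
\end{prop}

\begin{proof}
Comparing $\gamma$ with the solution $t$, and with its own time translates, gives everything except the gradient bound.

Fix $T'<T$ and a unit vector $e$. For small $s$, the translates $M_t+se$, $t\le T'$, are radial graphs of solutions $\gamma^s$, and $\p_s\gamma^s|_{s=0}=\ip e\nu/\ip X\nu$. By Lemma \ref{comp}, the maximum of this quotient is nonincreasing. As $e$ is arbitrary, $\ip X\nu\ge\min_{M_0}\ip X\nu$. Thus $\ip z\nu\ge ce^{-t}$, and we conclude from the identity $\gamma_i\ip z\nu=-\ip{\p_iz}\nu$.
\end{proof}

\begin{remark}
The time-independent gradient bound in \cite[Section 6]{X1} uses $\sum_if_i\kappa_i^2\ge f^2$. This does not follow from (i)--(iv): it fails for $f=(\frac1n\sum_i\kappa_i^{-2})^{-1/2}$ at every nonumbilic point. We do not use it.
\end{remark}

\begin{lemma}\label{ext}
If $T<\infty$, then $|\nabla^2\gamma|$ is unbounded on $\w\times[0,T)$.
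\end{lemma}

\begin{proof}
Otherwise, by Proposition \ref{C1} and (iv), the eigenvalues of $S[\gamma]$ stay in a compact subset of $\Gamma$. The equation for $-\gamma$ is then uniformly parabolic, and it is concave in the Hessian. Krylov's $C^{2,\beta}$ estimate \cite[Section 5.5]{Kr} and the Schauder estimates extend the solution beyond $T$, as in \cite{Ur}.
\end{proof}

We come to the main estimate. The auxiliary functions are of the kind used by Ladyzhenskaya--Ural'tseva and Trudinger for uniformly elliptic equations; see \cite[Chapter 13]{GT} and \cite{Tr}. Our equation need not be uniformly parabolic, because $\sum_if_i$ may be unbounded. We get around this by using that the blow-up limit is independent of time.

\begin{prop}\label{C2}
If $(1,0,\dots,0)\in\Gamma$, then $T=\infty$.
\end{prop}

\begin{proof}
Choose $\vartheta>0$ with $e_i-\vartheta\one\in\Gamma$ for all $i$. By \eqref{conc},
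\begin{equation}\label{ue}
f_i\ge\vartheta\,\mathcal T,\qquad\text{where }\mathcal T:=\sum_if_i\ge1.
\end{equation}
Suppose that $T<\infty$. Constants below may depend on $T$ and $f$.

\smallskip
\emph{Step 1. Rescaling.}
By Lemma \ref{ext}, there are points $(x_j,t_j)$ with $t_j\to T$ and
\[
\Lambda=\Lambda_j:=|\nabla^2\gamma|(x_j,t_j)=\max_{\w\times[0,t_j]}|\nabla^2\gamma|\to\infty .
\]
We may assume that $x_j\to x_\infty$ in a fixed chart. Put
\[
v(y,s)=v_j(y,s)=-\Lambda\big[\gamma(x_j+\Lambda^{-1}y,\,t_j+\Lambda^{-2}s)-\gamma(x_j,t_j)\big].
\]
The domains of these functions exhaust $\R^n\times(-\infty,0]$, and
\[
|Dv|+|D^2v|\le C,\qquad|D^2v(0,0)|\ge c>0,\qquad-C\Lambda^{-1}\le v_s<0 .
\]
Along a subsequence, $v_j$ converges locally uniformly to a function $v_\infty(y)\in C^{1,1}$ independent of $s$. By interpolation, $Dv_j\to Dv_\infty$ locally uniformly in $(y,s)$. We write $o(1)$ for terms which tend to zero locally uniformly as $j\to\infty$.

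Equation \eqref{gam} reads
\begin{equation}\label{resc}
f(\tilde S)=-\frac1{\Lambda^2v_s},\qquad\tilde S=P\,(D^2v+\Lambda^{-1}E)\,P,
\end{equation}
with $P$ and $E$ evaluated at $(x_j+\Lambda^{-1}y,-Dv)$. Define
\[
\LL=a^{kl}\p_k\p_l-b\,\p_s,\qquad a=\mathcal T^{-1}P\,Df(\tilde S)\,P,\qquad b=\mathcal T^{-1}\gamma_t^{-2}.
\]
By \eqref{ue} and Proposition \ref{C1}, we have $\lambda I\le a\le\lambda^{-1}I$ and $0<b\le C$, with $\lambda>0$ independent of $j$.

Let $K=|D^2v|+\Lambda^{-1}$, so that $K\le C$. Differentiating \eqref{resc} once gives $\LL v_k=\beta^lv_{lk}+O(\Lambda^{-1})$, where $|\beta|\le CK$ and $\beta$ does not depend on $k$. Hence, for each fixed $q\in\R^n$, the function $w_q=|Dv-q|^2$ satisfies
\begin{equation}\label{Lw}
\LL w_q\ge2\lambda|D^2v|^2-CK|Dw_q|-o(1)\ge\lambda|D^2v|^2-C|Dw_q|^2-o(1).
\end{equation}

Next differentiate twice in a unit direction $e$. The first $y$-derivatives of $P$ and $E$ are $O(K)$, and their second derivatives are $O(|D^3v|+K^2)$. So
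\[
\p_e^2\tilde S=P\,D^2v_{ee}\,P+O(K|D^3v|+K^3).
\]
Since $v_s<0$, the second derivative of the right side of \eqref{resc} is at least $\gamma_t^{-2}v_{see}$. The concavity of $f$ now yields
\begin{equation}\label{Lvee}
\LL v_{ee}\ge-C(K|D^3v|+K^3).
\end{equation}

\emph{Step 2. $Dv_\infty$ is constant.}
Fix $q$. By \eqref{Lw}, for a large fixed $\mu$ the functions $\omega_j=e^{\mu w_q}$ satisfy $\LL\omega_j\ge-o(1)$. They converge to the bounded function $\omega=e^{\mu|Dv_\infty-q|^2}$.

Suppose that $\phi\in C^2$ and $\omega-\phi$ has a strict local maximum at $y_0$. Then $\omega_j-\phi-(s+1)^2$ has local maxima at points $(y_j,s_j)\to(y_0,-1)$. At these points
\[
a^{kl}\phi_{kl}\ge2b(s_j+1)-o(1)=-o(1).
\]
Thus $\mathcal M^+(D^2\omega)\ge0$ on $\R^n$ in the viscosity sense, where $\mathcal M^\pm$ are the Pucci operators with constants $\lambda,\lambda^{-1}$. So $\psi=\sup\omega-\omega\ge0$ satisfies $\mathcal M^-(D^2\psi)\le0$. The weak Harnack inequality \cite[Theorem 4.8]{CC} gives, for some $r>0$,
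\[
\Big(\frac1{|B_R|}\int_{B_R}\psi^r\Big)^{1/r}\le C\inf_{B_R}\psi\to0\qquad\text{as }R\to\infty.
\]
Consequently, for every $\eta>0$, the set where $|Dv_\infty-q|>\sup|Dv_\infty-q|-\eta$ has density one at infinity.

Finitely many sets of density one have a common point. Let $\mathcal K$ be the closure of $Dv_\infty(\R^n)$, which is compact. It follows that the closed sets
\[
\mathcal K_q=\{p\in\mathcal K:|p-q|=\max_{p'\in\mathcal K}|p'-q|\},\qquad q\in\R^n,
\]
have the finite intersection property. Hence some $p_0$ belongs to all of them. From $p_0\in\mathcal K_{p_0}$ we get $\mathcal K=\{p_0\}$.

\smallskip
\emph{Step 3. Conclusion.}
Let $w=w_{p_0}$. By Step 2, $w=o(1)$ and $|Dw|\le C\sqrt w=o(1)$. So \eqref{Lw} gives $\LL w\ge\lambda|D^2v|^2-o(1)$.

Let $P_0=P(x_\infty,-p_0)$, and fix $\sigma>0$ so small that $P_0^2+2\sigma D^2v\ge0$ for all $j$. Set
\[
W=\tr(P_0^2D^2v)+\sigma|D^2v|^2 .
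\]
Since $\tr\tilde S>0$, we have $W(0,0)\ge c_1>0$ for large $j$. By \eqref{Lvee},
\[
\LL W\ge2\sigma\lambda|D^3v|^2-C(K|D^3v|+K^3)\ge-CK^2 .
\]
Hence $\LL(W+Nw)\ge|D^2v|^2-o(1)$ for a large fixed $N$.

For $\delta>0$ consider $Z=W+Nw-\delta(|y|^2-s)$ on the set $\{s\le0,\ |y|^2-s\le R\}$. Choose $R=R(\delta)$, independent of $j$, so that $Z<0$ where $|y|^2-s=R$. At a maximum point of $Z$ we then have $\LL Z\le0$, and so $|D^2v|^2\le C\delta+o(1)$. At the same point $W\ge c_1-o(1)$, whereas $W\le C|D^2v|$. This is impossible for small $\delta$ and large $j$.
\end{proof}

For ellipsoids, the maximum principle argument of the isotropic case can be adapted.

\begin{prop}\label{ell}
If $\w$ is an ellipsoid, then $T=\infty$.
\end{prop}

\begin{proof}
After a linear map, $\w=a+\mathbb S^n$ with $|a|<1$. Then $\kappa^F=\kappa$, and the flow is $\p_tX=V\nu$ with $V=F/f$ and $F=1+\ip a\nu$. Let $h_{ij}$ be the second fundamental form, $f^{ij}=\p f/\p h_{ij}$, and
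\[
\mathcal P=\p_t-\frac F{f^2}f^{ij}\nabla_i\nabla_j+\frac1f\ip a{\nabla\,\cdot\,}-\frac F{f^2}\sum_if_i\kappa_i^2 .
\]
The support function $u=\ip X\nu>0$ satisfies
\[
u_t=V-\ip X{\nabla V},\quad\ip X{\nabla F}=\ip a{\nabla u},\quad f^{ij}\nabla_i\nabla_ju=\ip X{\nabla f}+f-u\sum_if_i\kappa_i^2 .
\]
Hence $\mathcal Pu=0$.

Next, $\p_th_i^j=-\nabla_i\nabla^jV-Vh_i^kh_k^j$. In a principal frame with $\kappa_1$ largest,
\[
\nabla_1F=\kappa_1\ip a{e_1},\qquad\nabla_1\nabla_1F=\ip a{\nabla h_{11}}-\kappa_1^2\ip a\nu .
\]
Simons' identity and concavity give
\[
\nabla_1\nabla_1f\le f^{ij}\nabla_i\nabla_jh_{11}+\kappa_1\sum_if_i\kappa_i^2-f\kappa_1^2 .
\]
Also $2f^{-2}\nabla_1F\,\nabla_1f-2Ff^{-3}(\nabla_1f)^2\le(\nabla_1F)^2/(2Ff)$, and $\ip a{e_1}^2\le F(1-\ip a\nu)$. Combining these,
\[
\mathcal Ph_1^1\le\frac{\kappa_1^2}f\Big(\ip a\nu+\frac{\ip a{e_1}^2}{2F}-2F\Big)\le-\frac{3F\kappa_1^2}{2f}<0 .
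\]
By the maximum principle, $\max(\kappa_1/u)$ is nonincreasing. Since $\sum_i\kappa_i>0$, the curvature is bounded on bounded time intervals. Proposition \ref{C1} and Lemma \ref{ext} finish the proof.
\end{proof}

\section{Weak solutions and convergence}\label{sec4}

Now let $f$ be an arbitrary curvature function. We use a deformation towards the trace which is familiar from conformal geometry; see e.g.\ \cite{LL}. For $0\le\eps\le1$ put
\[
f^\eps(\kappa)=f\big((1-\eps)\kappa+\eps\bar\kappa\one\big).
\]
This is a curvature function whose cone contains $\Gamma$, and $f\le f^\eps\le\bar\kappa$ on $\Gamma$. As $\eps\to0$, $f^\eps\to f$ locally uniformly on $\R^n$.

For $\eps>0$ the cone of $f^\eps$ contains $(1,0,\dots,0)$. By Proposition \ref{C2}, the flow by $f^\eps$ from $M_0$ has a smooth solution $\gamma^\eps$ for all time. Proposition \ref{C1} gives
\begin{equation}\label{unif}
|\gamma^\eps-t|\le C,\qquad C_0^{-1}\le\gamma^\eps_t\le C_0,\qquad|\nabla\gamma^\eps|\le Ce^t,
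\end{equation}
with $C$ and $C_0\ge2$ independent of $\eps$. We restrict $\eps$ to a sequence tending to zero along which $\gamma^\eps$ converges locally uniformly. In this section $\gamma$ denotes the limit. Define $U$ on $\overline\Omega$ by $U(e^{\gamma(z,t)}z)=t$.

\begin{prop}\label{exist}
The function $U$ gives the unique weak solution from $M_0$. It agrees with the smooth solution as long as the latter exists.
\end{prop}

\begin{proof}
The arrival times $U^\eps$ of the approximating flows are smooth solutions of \eqref{level} with $f^\eps$ in place of $f$. By \eqref{unif} they converge locally uniformly to $U$. The stability of viscosity solutions shows that $U$ is a weak solution. Also $U(sX)-U(X)\ge C_0^{-1}\log s$ for $s\ge1$. Therefore a $C^1$ function touching $U$ from either side, at a point of $\Omega$, has nonzero gradient there.

Let $V$ be another weak solution, and let $(U_1,U_2)$ be $(U,V)$ or $(V,U)$. For $0<\delta<1$ put $\chi(s)=(1-\delta)s/(1+\delta s)$. Relabeling does not change the curvatures of level sets, and $0<\chi'\le1-\delta$. So $\chi(U_1)$ satisfies $f(\kappa(p,Y))\ge F(p)/(1-\delta)$ in the viscosity sense.

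Suppose that $\chi(U_1)-U_2$ is positive somewhere. It vanishes on $M_0$ and tends to $-\infty$ at infinity. Hence, for small $\eta>0$,
\[
\chi(U_1(X))-U_2(X')-|X-X'|^2/(2\eta)
\]
attains its maximum in $\Omega\times\Omega$. There $p=(X-X')/\eta\ne0$, because one of $U_1,U_2$ is $U$. The theorem on sums \cite[Theorem 3.2]{CIL} provides matrices $Y\le Y'$ such that $(p,Y)$ is a limiting superjet of $\chi(U_1)$ and $(p,Y')$ is a limiting subjet of $U_2$. Then
\[
F(p)/(1-\delta)\le f(\kappa(p,Y))\le f(\kappa(p,Y'))\le F(p),
\]
a contradiction. Letting $\delta\to0$ gives $U_1\le U_2$. Thus $U=V$.

Finally, let $\gamma^0$ be a smooth admissible solution on $[0,T']$, and let $\eta>0$. For small $\eps$ we have $f\le f^\eps\le(1+\eta)f$ along it. Lemma \ref{comp} for $f^\eps$ gives $\gamma^0(z,t/(1+\eta))\le\gamma^\eps(z,t)\le\gamma^0(z,t)$. Hence $\gamma=\gamma^0$ on $[0,T']$.
\end{proof}

Together with Propositions \ref{C2} and \ref{ell}, this proves parts (a) and (c) of Theorem \ref{main}.

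We turn to the convergence. Set $\varphi^\eps=\gamma^\eps-t$ and $\varphi=\gamma-t$. By Proposition \ref{C1},
\[
\min_\w\varphi(\cdot,t)\nearrow\underline m,\qquad\max_\w\varphi(\cdot,t)\searrow\overline m\qquad\text{as }t\to\infty,
\]
for some finite $\underline m\le\overline m$.

\begin{lemma}\label{meas}
As $t\to\infty$, $\varphi(\cdot,t)\to\underline m$ in measure on $\w$.
\end{lemma}

\begin{proof}
Xia's theorem \cite[Theorem 1.1]{X1} states that for $f=\bar\kappa$, the flow $N_t$ of a smooth star-shaped hypersurface with $H_F>0$ is smooth for all time, and that $e^{-t}N_t$ converges smoothly to a multiple $\alpha\w$. Since $|N_t|_F=e^{nt}|N_0|_F$, we have $\alpha^n=|N_0|_F/|\w|_F$.

Fix $t_0$ and $\eps$. Let $\bar\gamma$ be this flow for $t\ge t_0$, starting from $\gamma^\eps(\cdot,t_0)$. Then $\bar\gamma-t\to\log\alpha_\eps$, where $\alpha_\eps^n|\w|_F$ is the anisotropic area of the radial graph of $\varphi^\eps(\cdot,t_0)$. Since $f^{\eps'}\le\bar\kappa$ on the cone of $f^{\eps'}$, every $\gamma^{\eps'}$ is a supersolution of the equation for $\bar\gamma$. Apply Lemma \ref{comp}, let $\eps'\to0$, and then let $t\to\infty$. This gives
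\[
\log\alpha_\eps\le\underline m+\max_\w|\gamma^\eps-\gamma|(\cdot,t_0).
\]

Let $L$ be the body bounded by $\w$. The Wulff inequality \cite{Sc} says that
\[
\Vol(K)/\Vol(L)\le\big(|\p K|_F/|\w|_F\big)^{(n+1)/n}
\]
for smooth bounded domains $K$. If $\mu_\w$ is the normalized cone measure on $\w$, it yields $\int e^{(n+1)\varphi^\eps(\cdot,t_0)}d\mu_\w\le\alpha_\eps^{n+1}$. Letting $\eps\to0$,
\[
\int_\w e^{(n+1)\varphi(\cdot,t_0)}d\mu_\w\le e^{(n+1)\underline m}\qquad\text{for every }t_0 .
\]
Since $\min\varphi(\cdot,t_0)\to\underline m$, the lemma follows.
\end{proof}

From now on we use charts $B_2\to\w$ with arbitrary centers and uniform bounds. By \eqref{unif},
\[
\varphi^\eps_t=G^\eps(x,D\varphi^\eps,D^2\varphi^\eps),\qquad G^\eps(x,p,Y)=\frac1{\max\{f^\eps(P(E-Y)P),\,C_0^{-1}\}}-1 .
\]
Each $G^\eps$ is continuous and nondecreasing in $Y$, and $G^\eps(x,0,0)=0$. There is $\rho_0>0$ such that on $\{|p|,|Y|\le\rho_0\}$ the operators $G^\eps$ are smooth and uniformly elliptic, with bounds independent of $\eps\in[0,1]$. Since $G^\eps\to G^0$ locally uniformly, $\varphi$ is a viscosity solution of
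\begin{equation}\label{G0}
\varphi_t=G^0(x,D\varphi,D^2\varphi).
\end{equation}

The next proof uses the Krylov--Tso contact set argument \cite{Ts}. As in \cite{Sa}, the test functions are so small that ellipticity near zero is enough.

\begin{lemma}\label{C0}
We have $\overline m=\underline m$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and let $t_0$ be any time with $\max\varphi(\cdot,t_0)<\overline m+\delta$. Center a chart at a maximum point of $\varphi(\cdot,t_0+1)$. For small $\eps$ we have $\varphi^\eps(0,t_0+1)>\overline m-\delta$, and
\[
\varphi^\eps<\overline m+\delta,\qquad|\varphi^\eps-\varphi|<\delta\qquad\text{on }Q=\overline B_1\times[t_0,t_0+1].
\]
The function $\psi=\varphi^\eps-\overline m-\delta+3\delta(t-t_0-|x|^2)$ is negative on the parabolic boundary of $Q$, and $\psi(0,t_0+1)>\delta$.

Let $|\xi|<\delta/4$ and $\delta/2<d<\delta$. Then $\psi$ first reaches the positive function $d+\xi\cdot x$ at an interior point, which lies in
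\[
\mathcal C=\{\psi>0,\ |D\psi|\le\delta,\ D^2\psi\le0,\ \psi_t\ge0\}\subset Q.
\]
The map $(x,t)\mapsto(D\psi,\psi-x\cdot D\psi)$ sends this point to $(\xi,d)$. Its Jacobian is $|\psi_t\det D^2\psi|$. By the area formula,
\begin{equation}\label{abp}
c_n\delta^{n+1}\le\int_{\mathcal C}\psi_t\,|\det D^2\psi| .
\end{equation}

On $\mathcal C$ we have $|D\varphi^\eps|\le7\delta$, $D^2\varphi^\eps\le6\delta I$ and $\varphi^\eps_t\ge-3\delta$. Monotonicity of $G^\eps$ gives $\varphi^\eps_t\le C\delta$. If $D^2\psi$ had an eigenvalue below $-N\delta$, with unit eigenvector $e$, then
\[
-3\delta\le G^\eps(x,D\varphi^\eps,6\delta I-N\delta\,e\otimes e)\le(C-cN)\delta .
\]
This is false if $N$ is a large fixed number and $\delta$ is small compared with $\rho_0/N$. So $\psi_t+|D^2\psi|\le C\delta$ on $\mathcal C$. By \eqref{abp}, $|\mathcal C|\ge c>0$ with $c$ independent of $t_0$.

On $\mathcal C$ we have $\varphi>\overline m-3\delta$. Since $t_0$ can be arbitrarily large, Lemma \ref{meas} gives $\overline m-3\delta\le\underline m$. Let $\delta\to0$.
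\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use the following case of \cite[Theorem 1.1]{Wa}. Let $G(x,p,Y)$ be nondecreasing in $Y$, smooth and uniformly elliptic for $|p|,|Y|\le\rho_0$, with $G(x,0,0)=0$, and let $0<\beta<1$. Then there are $\mu_0,C>0$, depending only on $n,\beta,\rho_0$ and the bounds for $G$ on that set, with this property. Every viscosity solution of $u_t=G(x,Du,D^2u)$ in $B_1\times(-1,0]$ with $|u|\le\mu_0$ satisfies $\|u\|_{C^2}\le\rho_0$ and $\|u\|_{C^{2,\beta}}\le C$ in $B_{1/2}\times(-\frac14,0]$, in the parabolic norms.

By Lemma \ref{C0}, $\varphi-\underline m\to0$ uniformly. So this result applies to \eqref{G0} for all large times. By the Schauder estimates, $\varphi$ is then smooth, with uniform bounds on all derivatives.

Since $G^0(x,0,0)=0$, for large $t$ the function $\varphi$ solves a linear uniformly parabolic equation $\varphi_t=a^{ij}\varphi_{ij}+b^i\varphi_i$ with bounded coefficients. Apply the Harnack inequality \cite{Kr} on the connected closed manifold $\w$ to $\varphi-\min\varphi(\cdot,t)$ and $\max\varphi(\cdot,t)-\varphi$. We obtain
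\[
\operatorname{osc}\varphi(\cdot,t+1)\le\vartheta\operatorname{osc}\varphi(\cdot,t)
\]
with a fixed $\vartheta<1$. Hence $\varphi\to\underline m$ exponentially in $C^0$, and by interpolation in every $C^k$. Thus $e^{-t}M_t\to e^{\underline m}\w$ exponentially in $C^\infty$. In particular $M_t$ is strictly convex and solves \eqref{flow} for large $t$.
\end{proof}

\section{Formation of singularities}\label{sec5}

In this section we prove Theorem \ref{sharp}. We drive one radius of curvature through zero while the support function stays smooth. This scheme was used by Andrews--McCoy--Zheng \cite{AMZ} for isotropic contracting flows. Here the driving term comes from the anisotropy.

Let $h$ be the $1$-homogeneous support function of a strictly convex hypersurface. For $p=(\theta,q)\in\R\times\R^{n-1}$ put
\[
w(p)=h(p,-1),\qquad\Phi(p)=F(p,-1).
\]
The first $n$ components of $X$ and $\nu_F$ are $Dw$ and $D\Phi$. So the anisotropic radii $\tau_i=1/\kappa_i^F$ are the eigenvalues of $(D^2\Phi)^{-1}D^2w$. With $\Psi(\tau)=1/f(\tau_1^{-1},\dots,\tau_n^{-1})$, the flow becomes
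\begin{equation}\label{supp}
h_t=F\,\Psi(\tau)\ \text{ on }\mathbb S^n,\qquad\text{or locally}\qquad w_t=\Phi\,\Psi(\tau).
\end{equation}
Linear maps of $\R^{n+1}$ induce all affine changes of the variable $p$. We may therefore move any given point to $p=0$ and arrange that $D^2\Phi(0)=I$. Let $g(\theta)$ be the lower right $(n-1)\times(n-1)$ block of $(D^2\Phi(\theta,0))^{-1}$.

\begin{prop}\label{crit}
Let $R,N$ be symmetric $(n-1)\times(n-1)$ matrices with $R>0$. Let $\tau(\theta)\in\R^n$ consist of $0$ and the eigenvalues of $g(\theta)(R+\theta N)^{-1}$. Suppose that $\Psi$ extends to a smooth symmetric $1$-homogeneous function, with $\p\Psi/\p\tau_i>0$, on an open symmetric cone containing $\Gamma_n$ and $\tau(0)$. If
\[
V(\theta)=\Phi(\theta,0)\,\Psi(\tau(\theta))\qquad\text{satisfies}\qquad V''(0)<0,
\]
then some smooth strictly convex hypersurface enclosing the origin develops unbounded curvature in finite time under \eqref{flow}.
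\end{prop}

\begin{proof}
On a small ball $|p|\le\rho$ define
\[
w_\delta(\theta,q)=\tfrac12\ip{(R+\theta N)^{-1}q}q+\delta|p|^4 .
\]
The first term equals $\sup_y\{\ip qy-\frac12\ip{(R+\theta N)y}y\}$, so it is convex in $p$. Hence $D^2w_\delta>0$ for $p\ne0$ when $\delta>0$. Moreover $D^2w_0(\theta,0)=\operatorname{diag}(0,(R+\theta N)^{-1})$, and $D^2w_\delta(0)=D^2w_0(0)$. Writing $\tau[w]$ for the radii of $w$, we get
\begin{equation}\label{neg}
\p_\theta^2\big(\Phi\,\Psi(\tau[w_\delta])\big)(0)=V''(0)+O(\delta)<0
\end{equation}
for a small $\delta>0$, which we now fix.

Let $\ell$ be the affine function tangent to $\Phi$ at $0$. For small $\sigma>0$, the function $\tilde w=\ell+\sigma(1+w_\delta)$ is larger than $\Phi$ near $0$ and smaller than $\Phi$ near $|p|=\rho$. On the ball put
\[
w_*=\tfrac12\big(\tilde w+\Phi+\chi(\tilde w-\Phi)\big),
\]
where $\chi$ is smooth and convex, and $\chi(s)=|s|$ outside a sufficiently small interval. Then $w_*\ge\Phi$, $w_*=\tilde w$ near $0$, and $w_*=\Phi$ near $|p|=\rho$. The Hessian of $w_*$ dominates a convex combination of $D^2\tilde w$ and $D^2\Phi$.

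Extending by $F$, we obtain a smooth positive function $h_*$ on $\mathbb S^n$. Its radii are positive except at $p=0$, where they equal $\sigma\tau(0)$. So \eqref{supp} is strictly parabolic at $h_*$. It has a smooth solution on some interval $[0,t_1]$, which depends continuously on the initial data. At $(p,t)=(0,0)$ we have $w_{\theta\theta}=0$, and $\p_tw_{\theta\theta}<0$ by \eqref{neg}. After decreasing $t_1$, we have $w_{\theta\theta}(0,t_1)<0$.

For small $\eta>0$, the solution starting from $h_*+\eta F$ is also smooth on $[0,t_1]$ and has $w_{\theta\theta}(0,t_1)<0$. Its radii are positive at $t=0$. Let $T\in(0,t_1)$ be the first time at which one of them vanishes. On $[0,T)$ we obtain a smooth strictly convex solution of \eqref{flow}, and $\max\kappa_i^F\to\infty$ as $t\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We first construct the curvature function. Since $e_1\in\p\Gamma$, some linear form is positive on $\Gamma$ and vanishes at $e_1$. Its coefficients are nonnegative. Averaging it over permutations of the last $n-1$ variables, and using symmetry, gives $H-\kappa_i>0$ on $\Gamma$ for every $i$, where $H=\sum_j\kappa_j$. Thus
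\[
\hat f(\kappa)=\Big(\sum_i\frac1{H-\kappa_i}\Big)^{-1}
\]
is positive, smooth, concave and strictly increasing on $\Gamma$.

Let $\chi$ be smooth, even and convex, with $\chi(s)=|s|$ for $|s|\ge\frac13$. For $a,b>0$ put $m(a,b)=\frac{a+b}2\big(1-\chi(\frac{a-b}{a+b})\big)$. This function is positive, concave, nondecreasing and $1$-homogeneous. It satisfies $m\le\min\{a,b\}$, and $m=b$ when $a\ge2b$. Let $\tilde f$ be any curvature function on $\Gamma$. Then for $A>0$ and a normalizing constant $c$, the function $f=c\,m(A\tilde f,\hat f)$ is a curvature function on $\Gamma$.

For $\tau\in\Gamma_n$ near $(0,1,\dots,1)$ and $\kappa_i=1/\tau_i$, we have $\tilde f\ge\min_i\kappa_i\ge\frac12$ and $\hat f\le H':=\sum_{i\ge2}\tau_i^{-1}\le2n$. Take $A=8n$. Then $f=c\hat f$ at such points, and
\[
c\,\Psi(\tau)=\frac1{H'}+\sum_{i\ge2}\frac{\tau_1}{1+\tau_1(H'-\tau_i^{-1})}.
\]
The right side is smooth across $\tau_1=0$, and all its first derivatives are positive at $(0,1,\dots,1)$. By symmetry and homogeneity, $\Psi$ extends as required in Proposition \ref{crit} with $R=I$.

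Now define the Wulff shape by modifying the unit sphere:
\[
\Phi(p)=\sqrt{1+|p|^2}+\zeta(p/\rho)\,\theta^2|q|^2,
\]
where $\zeta\in C_c^\infty(\R^n)$ equals $1$ near $0$. The modification is $O(\rho^2)$ in $C^2$, so it defines a Wulff shape for small $\rho$. For small $\theta$ we have $g(\theta)^{-1}=\big((1+\theta^2)^{-1/2}+2\theta^2\big)I$. With $R=I$ and $N=0$, homogeneity gives
\[
V(\theta)=\Psi(0,1,\dots,1)\big(1-\theta^2+O(\theta^4)\big).
\]
Proposition \ref{crit} applies.
\end{proof}

For part (b) we need to recognize ellipsoids from the third derivatives of $\Phi$.

\begin{lemma}\label{cubic}
Let $n\ge3$. If $\w$ is not an ellipsoid, then in suitable linear coordinates $D^2\Phi(0)=I$ and $\Phi_{123}(0)>0$.
\end{lemma}

\begin{proof}
Suppose not. Then, in all linear coordinates and at every point, $D^3\Phi$ vanishes on all triples which are orthonormal for $D^2\Phi$.

The symmetric cubic forms with this property make up an $O(n)$-invariant subspace. It contains the forms $a_i\delta_{jk}+a_j\delta_{ik}+a_k\delta_{ij}$, and it does not contain the harmonic cubic $p_1p_2p_3$. The harmonic cubics are an irreducible complement of the former, so the subspace contains nothing else. Therefore
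\[
\Phi_{ijk}=a_i\Phi_{jk}+a_j\Phi_{ik}+a_k\Phi_{ij}
\]
for some functions $a_i$.

The Maschke--Pick--Berwald theorem, in the form given in \cite{NP}, states that a connected nondegenerate hypersurface whose cubic form is divisible by its second fundamental form lies in a quadric. For the graph of $\Phi$ these two forms are $D^3\Phi$ and $D^2\Phi$, so the graph lies in a quadric. The projective map $(p,s)\mapsto(p,-1)/s$ carries it onto $\{F=1\}\cap\{\xi_{n+1}<0\}$. As the coordinates are arbitrary, $\{F=1\}$ is locally a quadric, and hence an ellipsoid. Then its polar $\w$ is an ellipsoid too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Here $\Psi=c^{-1}(\sigma_{n-l}/\sigma_{n-k})^{1/(k-l)}$, which is smooth and has positive first derivatives on $\Gamma_{n-l}$. Since $l\ge1$, this cone contains every vector with one zero entry and $n-1$ positive entries. So the extension required in Proposition \ref{crit} exists for every $R>0$. Moreover,
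\begin{equation}\label{V}
V=c^{-1}\Phi(\theta,0)\Big(\frac{s_{l-1}}{s_{k-1}}\Big)^{\frac1{k-l}},\qquad s_j(\theta)=\sigma_j\big(g(\theta)^{-1}(R+\theta N)\big).
\end{equation}

Take the coordinates of Lemma \ref{cubic}, and index the matrices by $2,\dots,n$. Then $(g^{-1})_{ij}=\delta_{ij}+\theta\Phi_{1ij}(0)+O(\theta^2)$. Since $k\le n-1$, we can choose a set $J\subset\{4,\dots,n\}$ with $k-2$ elements. Put
\[
R_0=\sum_{i\in J}e_i\otimes e_i,\qquad N_0=e_2\otimes e_3+e_3\otimes e_2,
\]
and let $Q(\theta,\xi)=\sigma_{k-1}\big(g(\theta)^{-1}(R_0+\xi N_0)\big)$.

Since $R_0$ has rank $k-2$, we have $Q(\theta,0)=0$. Also $Q(0,\xi)=-(k-2)\xi^2$. By the Cauchy--Binet formula, $Q_\xi(\theta,0)$ is twice the minor of $g^{-1}$ with rows $\{2\}\cup J$ and columns $\{3\}\cup J$. So $Q_\xi(\theta,0)=2\Phi_{123}(0)\theta+O(\theta^2)$, and
\[
Q(\theta,b\theta)=\big(2b\,\Phi_{123}(0)-(k-2)b^2\big)\theta^2+O(\theta^3).
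\]
Fix $b>0$ so small that the coefficient of $\theta^2$ is positive.

Now take $N=bN_0$ and $R=R_0+\eps I$. As $\eps\searrow0$,
\[
s_{k-1}(0)=(n-k+1)\eps+O(\eps^2),\qquad s_{k-1}'(0)=O(\eps),\qquad s_{k-1}''(0)\ge c_1>0 .
\]
On the other hand, $s_{l-1}(0)\to\binom{k-2}{l-1}>0$, and the derivatives of $s_{l-1}$ stay bounded. By \eqref{V},
\[
\frac{V''(0)}{V(0)}=-\frac{s_{k-1}''(0)}{(k-l)\,s_{k-1}(0)}+O(1)\to-\infty .
\]
Proposition \ref{crit} applies for small $\eps$.
\end{proof}

\begin{remark}
The quotients with $1\le l<k=n$ also develop singularities for the Wulff shape constructed in part (a). Indeed, the computation of $V$ there uses only the homogeneity of the extension of $\Psi$.
\end{remark}

\section{Discussion on the remaining problems}\label{sec6}

Two questions are not settled here. The first concerns $f=c\,\sigma_k^{1/k}$ with $2\le k\le n-1$. Theorem \ref{main} gives a global weak solution, which is eventually smooth and converges after rescaling. In this case $\Psi$ vanishes on $\p\Gamma_n$, so Proposition \ref{crit} does not apply. We do not know whether singularities can occur before $T_*$.

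The second concerns the anisotropic Alexandrov--Fenchel inequalities for star-shaped hypersurfaces with $\kappa^F\in\Gamma_k$, which motivated the problem in \cite{X1}. The proof of Guan--Li \cite{GL} in the isotropic case uses smooth solutions of the flow by $\sigma_k/\sigma_{k-1}$. By Theorem \ref{sharp}(b), for $2\le k\le n-1$ such solutions are available for all initial data only when $\w$ is an ellipsoid. For other Wulff shapes, a proof by this flow would have to control the curvature integrals of the weak solution across its singularities.

\end{document}
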